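\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nor}{\mathcal{N}}

\begin{document}

\title[Modulus Trimmed Sums]{Truncated Mean Plots and the Central Limit Problem for Modulus Trimmed Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy tailed sum is often stabilized by deleting its terms of largest absolute value. When an intermediate number of terms is deleted, a criterion for asymptotic normality has been known since 1987 for symmetric summands. We give a necessary and sufficient condition without symmetry: a rescaled and sorted plot of truncated moments must approach a straight line. For regular trimming sequences we also describe all other limits. In the Feller class only the normal law can occur, while outside it every law does.
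\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The modulus trimmed sums of an independent and identically distributed (iid) sample $X_1,\dots,X_n$ are
\begin{equation}\label{eq:trim}
T_{n,k}=\sum_{i=k+1}^n X_{[i]},\qquad 0\le k<n,
\end{equation}
where the sample is listed so that $|X_{[1]}|\ge\cdots\ge|X_{[n]}|$. Trimmed sums appear in several areas:
\begin{itemize}
\item Robust statistics: Deleting extremes protects an estimate of location against outliers; see \cite{stigler}.
\item Change point analysis: Modulus trimming makes CUSUM statistics usable for data with infinite variance; see \cite{bhs}.
\item Limit theory for sums: Trimming reveals which part of a sample is responsible for a non-normal limit; see \cite{chm86}.
\end{itemize}

The basic question is when $T_n:=T_{n,r_n}$ can be centered and scaled to have a normal limit. If $r_n$ is fixed, trimmed and untrimmed sums converge for the same distributions \citep{kesten}. The interesting case is the intermediate one,
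\begin{equation}\label{eq:inter}
r=r_n\to\infty,\qquad r_n/n\to0 .
\end{equation}
If prescribed numbers of the largest and of the smallest observations are deleted, the question was answered by \cite{chm88} and \cite{gp89}. For the sums \eqref{eq:trim} it was answered by \cite{gp87} for symmetric distributions, and \cite{gq} characterized the limit laws, also under symmetry. \cite{bh} single out the lack of a criterion for nonsymmetric variables as the notable gap in the asymptotic theory of trimming. They show that even in the domain of attraction of a stable law the answer depends on fine properties of the ratio $P[X>y]/P[|X|>y]$, and that deleting more terms need not help. We know of no later solution.

Our treatment of plots as closed sets follows the work of \cite{gr} on the mean excess (ME) plot, which builds on \cite{dr}. They zoom in on the plot at an intermediate order statistic, rescale the axes, and use the tail empirical measure to find the limit of the whole plot as a closed set. The limit is a straight line in the regular case and a random curve otherwise. An ME plot carries the same information as a plot of trimmed sums. Indeed, for positive data without ties, the empirical ME function $\hat M$ satisfies
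\[
T_{n,0}-T_{n,k}=k\big(X_{[k+1]}+\hat M(X_{[k+1]})\big).
\]
We study the law of the single sum $T_n$ through the limiting shape of the plot around it. Our setting differs in two ways. The right window has $k-r$ of order $\sqrt r$. Moreover, signed data can make the plot oscillate so fast that its limit is a blurred curve.

We prove that $T_n$ is asymptotically normal if and only if the sorted plot of truncated moments is asymptotically a line (Theorem \ref{thm:clt}). No symmetry, continuity or tail regularity is assumed, and $r_n$ is any sequence satisfying \eqref{eq:inter}. Under a mild regularity condition on $r_n$, convergence of $T_n$ to any nondegenerate law forces the unsorted plot to be a blurred line or a blurred exponential curve (Theorem \ref{thm:slide}). In the Feller class, which contains all stable domains of attraction, there is no blur. There the only possible limit is normal, and it is attained exactly when the sample plot of trimmed sums straightens out (Theorem \ref{thm:feller}). Outside this class, every law on $\R$ is a limit along the full sequence, even for $r_n=\lfloor\sqrt n\rfloor$ (Theorem \ref{thm:univ}).

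Section \ref{sec:back} fixes notation and the two notions of convergence for plots. The main theorems are in Section \ref{sec:main}, and Section \ref{sec:comp} relates them to earlier results. Section \ref{sec:ex} treats regularly varying tails and gives examples which show that the hypotheses are needed.

\section{Background}\label{sec:back}

\subsection{Convergence of plots}\label{subsec:plots}
Closed sets $F_n\subset\R^d$ converge to $F$ in the Fell topology exactly when each point of $F$ is a limit of points of $F_n$ and each subsequential limit of points of $F_n$ lies in $F$. The space of closed sets is compact and metrizable; see \cite{molchanov}. Locally uniform convergence of functions to a continuous limit implies convergence of their graphs. For functions whose coordinates are monotone, convergence of the graphs to the graph of a continuous function on $\R$ is equivalent to pointwise convergence.

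Oscillating graphs require a notion which records how much time is spent at each height. Let $f_n:\R\to\R$ be measurable and let $\eta=(\eta_x)_{x\in\R}$ be a probability kernel with characteristic functions $\hat\eta_x$. We write $f_n\rightsquigarrow\eta$ if
\begin{equation}\label{eq:young}
\int g(x)e^{i\omega f_n(x)}dx\to\int g(x)\hat\eta_x(\omega)\,dx\qquad\text{for all } g\in L^1(\R),\ \omega\in\R .
\end{equation}
This is the usual convergence of Young measures \citep{valadier}. It suffices to check \eqref{eq:young} for continuous $g$ with compact support, or for indicators of bounded intervals. If $f_n\to f$ pointwise, then $\eta_x$ is the point mass at $f(x)$.

Throughout, $N$ and $N'$ are independent standard normal variables with density $\varphi$ and distribution function $\Phi$. The normal law $\Nor(c,\sigma^2)$ may have $\sigma=0$.

\begin{lemma}\label{lem:young}
If the sequence $f_n(N)$ is tight, then $f_n\rightsquigarrow\eta$ along a subsequence, for some probability kernel $\eta$.
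\end{lemma}

\begin{proof}
Take a weak limit point of $(N,f_n(N))$ and disintegrate it as $\varphi(x)dx\,\eta_x(dy)$. This gives \eqref{eq:young} for continuous $g$ with compact support.
\end{proof}

\subsection{Miscellany}\label{subsec:misc}
We assume \eqref{eq:inter} and take $n$ so large that $r<n/2$. We also assume $EX^2=\infty$, where $X$ is a generic summand. The easy case of finite variance is covered in Remark \ref{rem:finite}. The letter $C$ denotes constants which may change from line to line.

Let $Q(u)=\inf\{y\ge0:P[|X|>y]\le u\}$ for $0<u<1$. Let $U$ be the value at $y=|X|$ of $P[|X|>y]+\zeta P[|X|=y]$, where $\zeta$ is an independent uniform variable. Then $U$ is uniform on $(0,1)$ and $|X|=Q(U)$ a.s. We order the sample according to $U_{(1)}<\cdots<U_{(n)}$, so that ties in modulus are broken at random. Any rule for ties which ignores the signs gives the same law for $T_n$. Define
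\[
m(u)=E\big[XI_{[U>u]}\big],\qquad v(u)=E\big[X^2I_{[U>u]}\big]=\int_u^1Q(y)^2dy .
\]
For a continuous distribution these are the first two moments of $X$ truncated at $Q(u)$. As $u\downarrow0$ we have $Q(u)\to\infty$ and $v(u)\to\infty$. Since $|m(u)|\le Q(\epsilon)+(\epsilon v(u))^{1/2}$ for $u<\epsilon<1$, we also have
\begin{equation}\label{eq:mv}
m(u)^2=o(v(u)),\qquad u\downarrow0.
\end{equation}

The $n$th window is $u_n(x)=(r+x\sqrt r)/n$ for $|x|\le\sqrt r/2$, extended to $\R$ by its values at the two endpoints. The functions to be plotted are
\[
M_n(x)=n\,m(u_n(x)),\qquad V_n(x)=n\,v(u_n(x)).
\]
They are absolutely continuous, and for almost every $|x|<\sqrt r/2$,
\begin{equation}\label{eq:deriv}
|M_n'(x)|\le\sqrt r\,Q(u_n(x)),\qquad V_n'(x)=-\sqrt r\,Q(u_n(x))^2 .
\end{equation}
Thus $V_n$ is nonincreasing, and it is convex on $|x|\le\sqrt r/2$.

The position of the random threshold in the window is $N_n=(nU_{(r)}-r)/\sqrt r$. Stirling's formula, applied to the beta density of $U_{(r)}$, shows that the density of $N_n$ tends to $\varphi$ pointwise. By Scheff\'e's lemma,
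\begin{equation}\label{eq:tv}
N_n\to N\quad\text{in total variation.}
\end{equation}

Besides the convergence of types and Berry--Esseen theorems, we use three classical facts. For the first see \cite{petrov}, and for the others \cite{titchmarsh}.
\begin{enumerate}[(A)]
\item (Kolmogorov--Rogozin.) Suppose $Y_1,\dots,Y_j$ are iid and $P[Y_1\in J]\le1-p$ for every interval $J$ of length $L$. Then $P[Y_1+\cdots+Y_j\in J]\le C(jp)^{-1/2}$ for every such interval, with $C$ universal.
\item (Three circles.) For an entire function $E$, the function $\log\max_{|t-t_0|\le R}|E(t)|$ is convex in $\log R$.
\item (Borel--Carath\'eodory.) An entire function whose real part is at most $C(1+|t|^2)$ is a polynomial of degree at most two.
\end{enumerate}

\section{Truncated Mean Plots}\label{sec:main}

\subsection{From Sums to Plots}
Given constants $a_n\in\R$ and $b_n>0$, put
\[
Z_n=\frac{T_n-a_n}{b_n},\qquad f_n(x)=\frac{M_n(x)-a_n}{b_n},\qquad w_n(x)=\frac{V_n(x)}{b_n^2}.
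\]
We say that the plots are \emph{tight} if $f_n(N)$ is tight and $w_n(x)$ is bounded in $n$ for every $x$. We call $(\eta,w)$ the \emph{limit plot} if $f_n\rightsquigarrow\eta$ and $w_n\to w$ locally uniformly. By Lemma \ref{lem:young} and convexity, every subsequence of tight plots has a further subsequence with a limit plot. The function $w$ is always finite, nonnegative, nonincreasing and convex on all of $\R$. To a limit plot we attach the kernel and the mixtures
\begin{equation}\label{eq:nu}
\nu_x=\eta_x*\Nor(0,w(x)),\qquad \mu_t=\int\nu_x\,\varphi(x-t)\,dx .
\end{equation}

\begin{proposition}\label{prop:red}
Let the sample size run through any sequence tending to infinity. Then $(Z_n)$ is tight if and only if the plots are tight. If there is a limit plot $(\eta,w)$, then $Z_n\Rightarrow\mu_0$.
\end{proposition}

\begin{remark}\label{rem:finite}
The proof conditions on the threshold, a standard device for trimmed sums. If $X$ is nondegenerate with finite variance, the same device shows that $T_n$ is always asymptotically normal. In that case Lindeberg's theorem applies conditionally, with variance asymptotic to $n\operatorname{Var}X$. Since $uQ(u)^2\to0$, the conditional mean varies by only $O(\sqrt r\,(1+Q(r/2n)))=o(\sqrt n)$ over bounded parts of the window.
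\end{remark}

\begin{proof}
All estimates below are uniform for $x$ in a bounded set. Write $u=u_n(x)$. Given $N_n=x$, the variable $T_n$ is a sum of $n-r$ iid terms with the law of $X$ given $U>u$. These terms are bounded by $Q(u)$. The conditional mean of $T_n$ is
\begin{equation}\label{eq:cmean}
\frac{(n-r)m(u)}{1-u}=M_n(x)+\frac{x\sqrt r\,m(u)}{1-u}=M_n(x)+o\big(V_n(x)^{1/2}\big),
\end{equation}
because $r\,m(u)^2\le(r/n)V_n(x)$. By \eqref{eq:mv} the conditional variance is $(1+o(1))V_n(x)$.

Suppose $(Z_n)$ is tight and fix $x_0$. We first show that $Q(u_n(x_0))/b_n$ is bounded. If not, it tends to infinity along a subsequence. For $x\in[x_0-2,x_0-1]$, the conditional law of one term gives mass at least $\sqrt r/n$ to $\{|y|\ge Q(u_n(x_0))\}$ and mass at least $1/2$ to $\{|y|\le Q(1/2)\}$. Fix $L$. Since also $Q(u_n(x_0))\to\infty$, eventually no interval of length $2Lb_n$ meets both sets. Fact (A) gives
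\[
P\big[|Z_n|\le L\,\big|\,N_n=x\big]\le Cr^{-1/4}.
\]
By \eqref{eq:tv}, $\liminf P[|Z_n|>L]\ge P[x_0-2\le N\le x_0-1]$ along the subsequence, for every $L$. This contradicts tightness.

Next suppose $w_n(x_0)\to\infty$ along a subsequence. For $x\in[x_0-1,x_0]$ the terms are $O(b_n)$ by what we just proved, while the conditional variance of $Z_n$ tends to infinity. The Berry--Esseen theorem gives $P[|Z_n|\le L\mid N_n=x]\to0$, and we have the same contradiction. So tightness of $(Z_n)$ implies that $w_n(x)$ is bounded for every $x$.

Now assume only that $w_n(x)$ is bounded for every $x$. By \eqref{eq:cmean}, \eqref{eq:tv} and Chebyshev's inequality, $Z_n-f_n(N_n)$ is tight. Using \eqref{eq:tv} again, $(Z_n)$ is tight if and only if $f_n(N)$ is. This proves the first assertion.

For the second, \eqref{eq:deriv} gives $\sqrt r\,Q(u_n(x))^2\le V_n(x-1)$. Hence $Q(u_n(x))/b_n=O(r^{-1/4})$. Conditionally, $Z_n$ is therefore a sum of uniformly small centered terms with bounded total variance, plus the constant $f_n(x)+o(1)$. Lyapunov's estimate yields
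\[
E\big[e^{i\omega Z_n}\,\big|\,N_n=x\big]-\exp\big\{i\omega f_n(x)-\omega^2w_n(x)/2\big\}\to0 .
\]
Integrate, using \eqref{eq:tv}, and apply \eqref{eq:young} with $g=\varphi\, e^{-\omega^2w/2}$. We obtain $Ee^{i\omega Z_n}\to\hat\mu_0(\omega)$.
\end{proof}

\subsection{Arbitrary Trimming Sequences}
The \emph{sorted} truncated mean is the increasing rearrangement of $M_n$ with respect to the normal law,
\[
M_n^*(x)=\inf\big\{y:P[M_n(N)\le y]\ge\Phi(x)\big\}.
\]
Its graph is the normal QQ plot of $M_n(N)$. It is continuous, because the support of $M_n(N)$ is an interval. Put
\[
A_n=M_n^*(0),\qquad D_n=M_n^*(1)-M_n^*(0),\qquad B_n^2=V_n(0)+D_n^2 .
\]
These quantities are nonrandom and involve only the functions $m$ and $v$.

\begin{theorem}\label{thm:clt}
For any distribution with $EX^2=\infty$ and any sequence satisfying \eqref{eq:inter}, the following are equivalent:
\begin{enumerate}
\item There are $a_n$ and $b_n>0$ with $(T_n-a_n)/b_n\Rightarrow N$.
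\item For every $x\in\R$,
\begin{equation}\label{eq:crit}
V_n(x)-V_n(0)=o(B_n^2)\qquad\text{and}\qquad M_n^*(x)-A_n-xD_n=o(B_n).
\end{equation}
\item In the Fell topology, every limit point of the sets
\[
\mathcal S_n=\Big\{\Big(x,\frac{M_n^*(x)-A_n}{B_n},\frac{V_n(x)}{B_n^2}\Big):x\in\R\Big\}
\]
is a straight line.
\end{enumerate}
When these conditions hold one can take $a_n=A_n$ and $b_n=B_n$.
\end{theorem}

\begin{remark}
The two parts of $B_n^2$ have different origins. The term $V_n(0)$ is the variance of the retained summands, and $D_n^2$ is the variance caused by the random threshold. A mixture of normal laws with different means and variances can be exactly normal, so one might expect changes in $V_n$ to be compensated by changes in $M_n$. Convexity of $w$ on the whole line rules this out, and this is why the criterion separates into two conditions.
\end{remark}

\begin{proof}
Assume (1). By Proposition \ref{prop:red}, every subsequence has a further subsequence with a limit plot $(\eta,w)$, and $\mu_0=\Nor(0,1)$. Suppose $w(x_0)>1$ and put $c=1/(2w(x_0))<1/2$. For $x\le x_0$ we have $2cw(x)\ge1$, so $\int e^{cy^2}\nu_x(dy)=\infty$. This contradicts $Ee^{cN^2}<\infty$. Thus $w\le1$. A bounded convex function on $\R$ is constant, so $w\equiv\sigma^2\le1$. Therefore
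\[
e^{-\omega^2/2}=\hat\mu_0(\omega)=e^{-\sigma^2\omega^2/2}\lim Ee^{i\omega f_n(N)},
\]
which says that $f_n(N)\Rightarrow\delta N$ with $\delta=(1-\sigma^2)^{1/2}$. The quantiles then converge:
\[
(M_n^*(x)-a_n)/b_n\to\delta x,\qquad x\in\R .
\]
In particular $(A_n-a_n)/b_n\to0$, $D_n/b_n\to\delta$ and $B_n/b_n\to1$. So \eqref{eq:crit} holds along the further subsequence. Since the first subsequence was arbitrary, (2) follows.

Assume (2) and take $a_n=A_n$, $b_n=B_n$. Along any subsequence on which $D_n/B_n\to\delta\in[0,1]$, we have $w_n\to1-\delta^2$ and
\[
f_n(N)\stackrel d=(M_n^*(N)-A_n)/B_n\to\delta N .
\]
The plots are therefore tight, and every limit plot has $\mu_0=\Nor(0,\delta^2)*\Nor(0,1-\delta^2)$. Proposition \ref{prop:red} gives (1).

Along the same subsequences $\mathcal S_n\to\{(x,\delta x,1-\delta^2):x\in\R\}$, so (2) implies (3). Conversely, suppose $\mathcal S_n$ converges to a line along a subsequence. The points of $\mathcal S_n$ with $x=0$ and $x=1$ are bounded, so the line is the graph of an affine function of $x$. Its third coordinate is nonnegative and hence constant. By monotonicity the coordinates of $\mathcal S_n$ converge pointwise, which gives \eqref{eq:crit} along the subsequence. Compactness of the Fell topology now shows that (3) implies (2).
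\end{proof}

\subsection{Sliding Trimming Sequences}
For the sequences $r_n$ used in practice, the windows belonging to nearby sample sizes overlap. This restricts the unsorted plot as well. Seen from the $n$th window, the center of the $j$th window is at
\[
t(n,j)=\frac{nr_j/j-r_n}{\sqrt{r_n}} .
\]
We say that $(r_n)$ \emph{slides} if $r_{n+1}-r_n=o(\sqrt{r_n})$ and there are integers $n'\ge n$ with
\begin{equation}\label{eq:slide}
n'/n\to1,\qquad\liminf_{n\to\infty}|t(n,n')|>0 .
\end{equation}
By a diagonal argument, \eqref{eq:slide} holds if $|t(n,\lfloor(1+\epsilon)n\rfloor)|\to\infty$ for each $\epsilon>0$. This is the case whenever $r_n$ is regularly varying with index less than one. The sequences $\lfloor n^\gamma\rfloor$ with $0<\gamma<1$, $\lfloor\log n\rfloor$ and $\lfloor n/\log n\rfloor$ all slide.

\begin{theorem}\label{thm:slide}
Suppose $(r_n)$ slides and $Z$ is nondegenerate. Then $Z_n\Rightarrow Z$ if and only if the plots are tight and every subsequential limit plot has one of the following forms, for some random variable $Y$ independent of $(N,N')$:
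\begin{enumerate}[(i)]
\item (Blurred line.) We have $w\equiv\sigma^2$, $\eta_x$ is the law of $\delta x+Y$ for almost every $x$, and $Z\stackrel d=\delta N+Y+\sigma N'$.
\item (Blurred exponential.) For some $\lambda\ne0$, $\nu_x$ is the law of $c+e^{\lambda x}Y$ for almost every $x$, and $Z\stackrel d=c+e^{\lambda N}Y$.
\end{enumerate}
If $Z$ is standard normal, then only (i) occurs and $Y\sim\Nor(0,1-\delta^2-\sigma^2)$.
\end{theorem}

\begin{remark}
The constants and the law of $Y$ may depend on the subsequence. The idea of the proof is that a small relative change of $n$ translates the window without changing the type of the limit. The next lemma turns this into a statement about the kernel. No moments of $Z$ are available, so we work with bounded test functions and let the translation parameter be complex.
\end{remark}

\begin{lemma}\label{lem:rigid}
Let $(\nu_x)$ be any probability kernel on $\R$ and let $\mu_t=\int\nu_x\varphi(x-t)dx$. Suppose that for all $t$ in an open interval $I$, $\mu_t$ is the law of $a(t)+b(t)Z$, where $b(t)>0$ and $Z$ is nondegenerate. Then there is a random variable $Y$ such that either $\nu_x$ is the law of $\delta x+Y$ for almost every $x$, or $\nu_x$ is the law of $c+e^{\lambda x}Y$ for almost every $x$, with $\lambda\neq0$.
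\end{lemma}

\begin{proof}
For measurable $h$ with $|h|\le1$, the function $\mu_t(h)=\int\nu_x(h)\varphi(x-t)dx$ is entire in $t$, and
\begin{equation}\label{eq:entire}
|\mu_t(h)|\le e^{(\im t)^2/2},\qquad t\in\mathbb C .
\end{equation}
Write $\psi_t(\omega)$ for $\mu_t(h)$ when $h(y)=e^{i\omega y}$, and $\psi$ for the characteristic function of $Z$. Then
\begin{equation}\label{eq:psi}
\psi_t(\omega)=e^{i\omega a(t)}\psi(\omega b(t)),\qquad t\in I,\ \omega\in\R .
\end{equation}

\emph{Step 1: $a$ and $b$ are real analytic on $I$.} They are continuous by convergence of types. For $c\in\R$ let $h_c(y)=e^{-(y-c)^2}$ and $\Lambda_c(a,b)=Eh_c(a+bZ)$. This function is holomorphic for $a\in\mathbb C$ and $|\arg b|<\pi/4$. We claim that at each real point with $b>0$ the gradients of the functions $\Lambda_c$ span $\R^2$.

If they do not, then with $W=a+bZ$ there is $(p,q)\ne(0,0)$ such that $E[(p+qW)h_c'(W)]=0$ for all $c$. Consider the tempered signed measure $\tau(dy)=(p+qy)P[W\in dy]$. Its distributional derivative has zero convolution with a Gaussian kernel, so that derivative vanishes, as one sees by taking Fourier transforms. Hence $\tau$ is a multiple of Lebesgue measure. The multiple is zero, since $1/|p+qy|$ is not integrable at infinity. Then $p+qW=0$ a.s., which is impossible.

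By the claim and the analytic inverse function theorem, $(a(t),b(t))$ is locally an analytic function of two of the quantities $\mu_t(h_c)$, and these are analytic in $t$.

\emph{Step 2: if $b$ is not constant, then $a=c+c'b$ for constants $c,c'$.} Choose $t_0\in I$ with $b'(t_0)\ne0$, and rescale $Z$ so that $b(t_0)=1$. Then $b$ has a holomorphic inverse $t(z)$ on a complex disc $D$ centered at $1$. Taking $D$ small, we may assume that $\tilde a(z)=a(t(z))$ is holomorphic there too. Let $D'$ be the concentric disc of half the radius, and let $\rho>1$ be so close to $1$ that $\rho D'\subset D$. For real $z\in D'$ and $\omega>0$, \eqref{eq:psi} gives
\begin{equation}\label{eq:fe}
\psi_{t(z)}(\rho\omega)=\exp\big\{i\omega\big(\rho\tilde a(z)-\tilde a(\rho z)\big)\big\}\,\psi_{t(\rho z)}(\omega).
\end{equation}
Both sides are holomorphic in $z$, so \eqref{eq:fe} holds throughout $D'$.

For a compact set $K\subset\mathbb C$ with nonempty interior, define
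\[
L_K(\omega)=\max_{t\in K}\log|\psi_t(\omega)| .
\]
For any two such sets $K,K'$ and any $\theta\in(0,1)$, there is a constant $C$ with
\begin{equation}\label{eq:three}
L_{K}(\omega)\le\theta L_{K'}(\omega)+C\qquad\text{for all }\omega>0 .
\end{equation}
To see this, take a disc of radius $R_1$ inside $K'$ and a concentric disc of radius $R_2>R_1$ containing $K$. Choose $R_3>R_2$ with $\log(R_3/R_2)=\theta\log(R_3/R_1)$. Now apply (B), using \eqref{eq:entire} on the largest disc. Letting $\theta\uparrow1$ in \eqref{eq:three}, we find that
\[
\kappa=\limsup_{\omega\to\infty}L_K(\omega)/\omega\in[-\infty,0]
\]
does not depend on $K$.

Let $B\subset D'$ be a closed disc and put $K=t(B)$ and $K'=t(\rho B)$. With $\Delta(z)=\im\big(\tilde a(\rho z)-\rho\tilde a(z)\big)$, equation \eqref{eq:fe} gives
\begin{equation}\label{eq:sandwich}
L_{K'}(\omega)+\omega\min_B\Delta\le L_K(\rho\omega)\le L_{K'}(\omega)+\omega\max_B\Delta .
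\end{equation}
Take $\theta\in(1/\rho,1)$. By \eqref{eq:three} and \eqref{eq:sandwich},
\[
L_K(\rho\omega)\ge\theta^{-1}L_K(\omega)-C(1+\omega).
\]
Choose $\omega_0>0$ with $\psi_{t_0}(\omega_0)\ne0$. The entire function $t\mapsto\psi_t(\omega_0)$ cannot vanish on all of $K$, so $L_K(\omega_0)$ is finite. The numbers $y_j=-\rho^{-j}L_K(\rho^j\omega_0)$ satisfy $y_{j+1}\le y_j/(\theta\rho)+C$, and so they are bounded above. Hence $\kappa$ is finite.

Divide \eqref{eq:sandwich} by $\omega$ and take upper limits. This yields $\min_B\Delta\le(\rho-1)\kappa\le\max_B\Delta$. As $B$ is arbitrary, $\Delta$ is constant on $D'$, and hence so is the holomorphic function $\tilde a(\rho z)-\rho\tilde a(z)$. Differentiating at $z=1$ gives $\tilde a'(\rho)=\tilde a'(1)$. This holds for all $\rho>1$ close to $1$, so $\tilde a$ is affine. Thus $a=c+c'b$ near $t_0$, and by Step 1 on all of $I$.

\emph{Step 3: the maps form a group.} If $b$ is constant, put $\ell=a$ and $h_\omega(y)=e^{i\omega y}$. Otherwise $\mu_t$ is the law of $c+b(t)(Z+c')$, and we put $\ell=\log b$ and $h_\omega(y)=|y-c|^{i\omega}I_{[y\ne c]}$. In both cases
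\[
\mu_t(h_\omega)=e^{i\omega\ell(t)}\chi(\omega),\qquad t\in I,
\]
where $\chi$ is continuous and $\chi(0)>0$. For small $\omega>0$, the function $E_\omega(t)=\mu_t(h_\omega)/\chi(\omega)$ is thus an entire extension of $e^{i\omega\ell(t)}$. It has no zeros, since $E_\omega=(E_{\omega/j})^j$ for every $j\geq1$. Taking its logarithm extends $\ell$ to an entire function which is real on $\R$. By \eqref{eq:entire},
\[
-\omega\im\ell(t)\le C+(\im t)^2/2 .
\]
By (C), $\ell$ is a real polynomial of degree at most two. A quadratic term would make the left side unbounded above on the line $\im t=1$. So $\ell$ is affine. Consequently $\mu_{t+s}=G_s\mu_t$ whenever $t,t+s\in I$, where $G_s\mu_t$ denotes the image measure and
\[
G_s(y)=y+\delta s\qquad\text{or}\qquad G_s(y)=c+e^{\lambda s}(y-c),\quad\lambda\ne0 .
\]

\emph{Step 4: back to the kernel.} For small $s$ and bounded continuous $h$, Step 3 shows that
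\[
\int\big(\nu_{x+s}(h)-(G_s\nu_x)(h)\big)\varphi(x-t)\,dx=0
\]
for $t$ in an interval. By uniqueness of Laplace transforms, the integrand vanishes almost everywhere. Using a countable determining class of functions $h$, we get $\nu_{x+s}=G_s\nu_x$ for almost every $x$. So each bounded function $x\mapsto(G_{-x}\nu_x)(h)$ is invariant, up to null sets, under all small translations, and is therefore constant almost everywhere. Hence $G_{-x}\nu_x$ is a fixed law for almost every $x$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slide}]
Sufficiency follows from Proposition \ref{prop:red}. Suppose then that $Z_n\Rightarrow Z$. The plots are tight. Fix a subsequence with limit plot $(\eta,w)$.

Choose $\epsilon>0$ smaller than the lower limit in \eqref{eq:slide}. Starting from $t(n,n)=0$, increase $j$ until $|t(n,j)|\ge\epsilon$ for the first time. For large $n$ this happens at some $j\le n'$. Before that time $r_j/r_n\to1$ uniformly, and so
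\[
|t(n,j+1)-t(n,j)|\le\frac{|r_{j+1}-r_j|+r_j/j}{\sqrt{r_n}}\to0
\]
uniformly. Pass to a further subsequence on which the exit is always on the same side, and let $I$ be $(0,\epsilon)$ or $(-\epsilon,0)$ accordingly. For each $t\in I$ there are then integers $j=j_n$ with $j/n\to1$ and $t_n:=t(n,j)\to t$.

For bounded $x$ and large $n$ we have $u_j(x)=u_n(t_n+c_nx)$, where $c_n=(n/j)(r_j/r_n)^{1/2}\to1$. Normalize $T_j$ by the constants $(j/n)a_n$ and $(j/n)b_n$. On bounded sets the corresponding plots are
\[
f_n(t_n+c_nx)\qquad\text{and}\qquad(n/j)\,w_n(t_n+c_nx).
\]
A change of variables in \eqref{eq:young} shows that their limit plot is $(\eta_{t+x},w(t+x))$. By Proposition \ref{prop:red}, $T_j$ so normalized converges to $\mu_t$. This law has the same null sets as $\mu_0$, so it is nondegenerate. On the other hand $Z_j\Rightarrow Z$. By convergence of types, $\mu_t$ is the law of $a(t)+b(t)Z$ for some $b(t)>0$, and Lemma \ref{lem:rigid} applies.

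The second alternative of the lemma is (ii). In the first alternative $\hat\nu_x(\omega)=e^{i\omega\delta x}\chi(\omega)$ for a characteristic function $\chi$. Choose $\omega\ne0$ with $\chi(\omega)\ne0$. Then $|\chi(\omega)|\le e^{-\omega^2w(x)/2}$ shows that the convex function $w$ is bounded, so $w\equiv\sigma^2$. It follows that $e^{-i\omega\delta x}\hat\eta_x(\omega)$ does not depend on $x$, for every $\omega$ and for $x$ outside a null set. This is (i).

Finally let $Z$ be standard normal. In case (ii) we have $P[Y\ne0]>0$ and hence $Ee^{|Z|}=\infty$, which is false. In case (i), division of characteristic functions identifies the law of $Y$.
\end{proof}

\subsection{The Feller Class}
The distribution of $X$ is in the Feller class if
\begin{equation}\label{eq:feller}
\limsup_{y\to\infty}\frac{y^2P[|X|>y]}{E[X^2I_{[|X|\le y]}]}<\infty .
\end{equation}
Here neither sorting nor blur is needed. The criterion can also be read from the sample plot of trimmed sums,
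\[
\mathcal P_n=\Big\{\Big(\frac{k-r}{\sqrt r},\frac{T_{n,k}-T_{n,r}}{V_n(0)^{1/2}}\Big):0\le k<n\Big\},
\]
which we regard as a random closed subset of $\R^2$.

\begin{theorem}\label{thm:feller}
Suppose \eqref{eq:feller} holds and $(r_n)$ slides. The following are equivalent:
\begin{enumerate}
\item For some $a_n$ and $b_n>0$, $(T_n-a_n)/b_n$ has a nondegenerate limit law.
\item For some $a_n$ and $b_n>0$, $(T_n-a_n)/b_n\Rightarrow N$.
\item For every $x\in\R$,
\[
M_n(x)-M_n(0)-x\big(M_n(1)-M_n(0)\big)=o\big(V_n(0)^{1/2}\big).
\]
\item Every subsequential limit in distribution of $\mathcal P_n$ is a nonrandom straight line.
\end{enumerate}
In (2) one can take $a_n=M_n(0)$ and $b_n^2=V_n(0)+(M_n(1)-M_n(0))^2$. The implications $(4)\Leftrightarrow(3)\Rightarrow(2)$ do not require sliding.
\end{theorem}

\begin{remark}
The limits of $\mathcal P_n$ turn out to be the curves $\{(x,f(N+x)-f(N)):x\in\R\}$, where $f$ is a limit of the truncated mean plots. So the alternative found by \cite{gr} for ME plots, a fixed line or a random curve, reappears in this narrower window. Here it decides whether the central limit theorem holds.
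\end{remark}

\begin{proof}
Taking left limits in \eqref{eq:feller} gives $y^2P[|X|\ge y]\le CE[X^2I_{[|X|<y]}]$ for large $y$. With $y=Q(u)$ we get $uQ(u)^2\le Cv(u)$ for small $u$. Hence, for bounded $x$ and large $n$,
\begin{equation}\label{eq:lip}
rQ(u_n(x))^2\le CV_n(x).
\end{equation}
In this proof $f_n$ and $w_n$ are formed with the constants $M_n(0)$ and $V_n(0)^{1/2}$. By \eqref{eq:deriv} and \eqref{eq:lip}, $|w_n'|\le Cw_n/\sqrt r$ and $|f_n'|\le Cw_n^{1/2}$. So $w_n\to1$ locally uniformly, and the $f_n$ are uniformly Lipschitz on bounded sets, with $f_n(0)=0$. Every subsequence thus has a further subsequence on which $f_n\to f$ locally uniformly. On it, Proposition \ref{prop:red} gives
\begin{equation}\label{eq:fN}
\frac{T_n-M_n(0)}{V_n(0)^{1/2}}\Rightarrow f(N)+N' .
\end{equation}
Condition (3) says exactly that every such $f$ is linear. In that case $f(N)+N'$ is $\Nor(0,1+f(1)^2)$, and (2) follows with the stated constants. Clearly (2) implies (1).

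Assume (1) and take a subsequence as in \eqref{eq:fN}. By convergence of types, the limit plot for the constants in (1) has $\nu_x=\Nor(c_1+c_2f(x),c_2^2)$ with $c_2>0$. The variance is positive and does not depend on $x$, which excludes form (ii) of Theorem \ref{thm:slide}. Form (i) makes $f$ linear. This proves (3).

It remains to find the limits of $\mathcal P_n$. Fix $K>0$, and for $|x|\le K$ consider the following two integrals of the tail empirical measure:
\[
H_n(x)=\frac1{\sqrt r}\sum_{i=1}^nI_{[u_n(-K)<U_i\le u_n(x)]},\qquad
S_n(x)=\frac1{V_n(0)^{1/2}}\sum_{i=1}^nX_iI_{[u_n(-K)<U_i\le u_n(x)]}.
\]
Their means are $x+K$ and $f_n(-K)-f_n(x)$. Their variances are at most $2K/\sqrt r$ and $w_n(-K)-w_n(K)$, and both bounds tend to zero. The function $H_n$ is monotone, and $|S_n(x)-S_n(y)|\le C|H_n(x)-H_n(y)|$ by \eqref{eq:lip}. Using a finite grid, we conclude that both processes are uniformly within $o_P(1)$ of their means.

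Now $N_n$ is tight and $K$ is arbitrary. Therefore, uniformly for bounded $x=(k-r)/\sqrt r$, the estimate for $H_n$ gives $U_{(k)}=u_n(N_n+x+o_P(1))$. The estimate for $S_n$ then gives
\[
\frac{T_{n,k}-T_{n,r}}{V_n(0)^{1/2}}=f_n(N_n+x)-f_n(N_n)+o_P(1).
\]
So along a subsequence with $f_n\to f$ we have $\mathcal P_n\Rightarrow\{(x,f(N+x)-f(N)):x\in\R\}$. This set is a nonrandom line if and only if $f$ is linear. Hence (3) and (4) are equivalent.
\end{proof}

\section{Comparison with Other Results on Trimmed Sums}\label{sec:comp}

The closest earlier results concern cases in which the truncated mean is zero, is monotone, or is removed by a random centering.

\begin{enumerate}[(1)]
\item If $X$ is symmetric, then $M_n\equiv0$ and $B_n^2=V_n(0)$. Condition \eqref{eq:crit} reduces to $V_n(x)/V_n(0)\to1$ for all $x$, which is the criterion of \cite{gp87}. The window of width $\sqrt r/n$ and the normal variance mixtures belong to that theory; see also \cite{gq}. Theorem \ref{thm:univ} below shows that without symmetry this variance condition puts no restriction on the limit law.

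\item If $X\ge0$, modulus trimming is the same as deleting the largest observations. Then $M_n$ is monotone and $M_n^*(x)=M_n(-x)$, so sorting plays no role. Trimming by rank is the subject of \cite{chm88} and \cite{gp89}.

\item In stable domains of attraction, \cite{bhs} obtain Gaussian limits after subtracting a random centering, and \cite{bh} study nonrandom centering through the ratio of the tails. The random centering corresponds to $M_n(N_n)$ in our notation. Section \ref{subsec:standard} gives the exact condition on the tails for sliding sequences.

\item Comparing nearby sample sizes is a classical method for a single intermediate order statistic. For regular ranks it leads to the normal and lognormal types; see \cite{chibisov} and \cite{bdh}. That setting corresponds to kernels $\nu_x$ which are point masses on a monotone curve. Lemma \ref{lem:rigid} treats arbitrary kernels, where the curve cannot be recovered by inverting a distribution function.
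\end{enumerate}

\section{Examples}\label{sec:ex}

\subsection{Standard Situations}\label{subsec:standard}
Suppose $P[|X|>y]$ is regularly varying with index $-\alpha$, where $0<\alpha<2$. We do not assume that the two tails are balanced. By Karamata's theorem \citep{bgt}, \eqref{eq:feller} holds. With $q_n=Q(r/n)$,
\[
V_n(0)\sim\frac{\alpha}{2-\alpha}\,rq_n^2,\qquad Q(u_n(x))/q_n\to1\ \text{ locally uniformly.}
\]
Let $p(u)=P[X>0,U\le u]$. For a continuous distribution $p(u)=P[X>Q(u)]$, so the graph of $p$ plots the right tail against the two-sided tail. Its rescaled version is
\[
p_n(x)=\frac n{\sqrt r}\big(p(u_n(x))-p(r/n)\big).
\]
Since $E[\sgn(X)I_{[U\le u]}]=2p(u)-u$ for small $u$,
\[
M_n(x)-M_n(0)=\sqrt r\,q_n\big(x-2p_n(x)+o(1)\big).
\]
Theorem \ref{thm:feller} now gives the following. For a sliding sequence, $T_n$ has a nondegenerate limit after normalization if and only if
\[
p_n(x)-xp_n(1)\to0\qquad\text{for every }x\in\R,
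\]
and in that case
\[
\frac{T_n-M_n(0)}{\sqrt r\,q_n\big(\frac{\alpha}{2-\alpha}+(2p_n(1)-1)^2\big)^{1/2}}\Rightarrow N .
\]
What matters is the local slope $p_n(1)$, which the criterion does not require to converge. A simple sufficient condition is $p(u)/u=p_0+O(\epsilon(u))$ with $\epsilon$ nondecreasing and $\sqrt r\,\epsilon(2r/n)\to0$. This becomes harder to satisfy as $r$ grows, in agreement with the observation of \cite{bh}.

\subsection{Difficult Cases}

\subsubsection{A sequence which does not slide}
Let $X=\sgn(\sin(2\pi/U))/U$ with $U$ uniform, so that $Q(u)=1/u$ and \eqref{eq:feller} holds. Take $r_n=\lfloor n/j\rfloor$ with $j=\lfloor\log n\rfloor$. The center of the window is within $1/n$ of the point $1/j$, and its scale $\sqrt r/n$ is $o(j^{-2})$. The sign of $X$ is positive for $U$ just below $1/j$ and negative just above. With $a_n=M_n(0)$ and $b_n=j\sqrt r$ we get $f_n(x)\to|x|$ and $w_n(x)\to1$. Proposition \ref{prop:red} gives $Z_n\Rightarrow|N|+N'$, which is not normal. Thus the sliding condition cannot be dropped from Theorems \ref{thm:slide} and \ref{thm:feller}.

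\subsubsection{Slowly varying tails}
Outside the Feller class the blur in Theorem \ref{thm:slide} does occur, and it can have any law.

\begin{theorem}\label{thm:univ}
Let $r_n\sim n^\gamma$ with $0<\gamma<1$. There are a continuous law for $|X|$ and constants $b_n$ with the following property. For every real random variable $Z$, the sign of $X$ can be distributed so that
\[
\frac{P[X>y]}{P[|X|>y]}\to\frac12\quad(y\to\infty),\qquad\frac{V_n(x)}{V_n(0)}\to1\quad(x\in\R),
\]
and $T_n/b_n\Rightarrow Z$ along the full sequence.
\end{theorem}

\begin{remark}
Take $Z$ standard normal. The proof shows that the graphs of $f_n$ converge in the Fell topology to the whole plane, although the central limit theorem holds. So the sorting in Theorem \ref{thm:clt} cannot be omitted, even for $r_n=\lfloor n^\gamma\rfloor$.
\end{remark}

\begin{proof}
Put $\epsilon=\gamma/(32(1-\gamma))$ and $\bar u=r/n$, so that $\sqrt r\sim\bar u^{-16\epsilon}$. Define
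\[
Q(u)=\exp(u^{-8\epsilon}),\qquad A(u)=u^{1+18\epsilon}Q(u),\qquad b_n=nA(\bar u).
\]
The quantile function of $Z$ is a limit in measure of Lipschitz functions on $[0,1]$ which vanish at both endpoints. Start with the zero function and repeat each approximation often enough. This produces a function $h$ on $[0,\infty)$ with three properties. It vanishes at the integers. It has Lipschitz constant at most $\log(2+j)$ on $[j,j+1]$. Finally, $h(j+U)\Rightarrow Z$ as $j\to\infty$, for $U$ uniform.

Let $\tilde m(u)=A(u)h(u^{-17\epsilon})$. Since $A'(u)/A(u)=O(u^{-1-8\epsilon})$, for almost every small $u$ we have
\[
\frac{|\tilde m'(u)|}{Q(u)}\le C\big(u^{10\epsilon}+u^{\epsilon}\big)\log\frac1u ,
\]
and the right side tends to zero. Choose $u_0$ so that $u_0^{-17\epsilon}$ is an integer and $|\tilde m'|\le Q$ almost everywhere on $(0,u_0)$. Put $s=-\tilde m'/Q$ on $(0,u_0)$ and $s=0$ elsewhere. Given $U$, let $X=\pm Q(U)$ with probabilities $(1\pm s(U))/2$. The tails are balanced because $s(u)\to0$. For $u<u_0$,
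\[
m(u)=\int_u^1s(y)Q(y)\,dy=\tilde m(u).
\]

On bounded parts of the window, $u_n(x)/\bar u\to1$ and $\log Q(u_n(x))-\log Q(\bar u)=O(\bar u^{8\epsilon})$. By l'H\^opital's rule, $v(u)\sim u^{1+8\epsilon}Q(u)^2/(16\epsilon)$. Hence $V_n(x)/V_n(0)\to1$. With $a_n=0$ we also get, locally uniformly,
\[
w_n(x)\sim\frac{\bar u^{-28\epsilon}}{16\epsilon r}\to0,\qquad f_n(x)=(1+o(1))\,h\big(u_n(x)^{-17\epsilon}\big).
\]
Fix a bounded interval $J$. The derivative of $x\mapsto u_n(x)^{-17\epsilon}$ is $-17\epsilon\bar u^{-\epsilon}(1+o(1))$, uniformly on $J$. So the image of the uniform law on $J$ is within $o(1)$, in total variation, of the uniform law on an interval whose length and left endpoint tend to infinity. By the choice of $h$, the law of $f_n(x)$ for $x$ uniform on $J$ converges to the law of $Z$. Thus $f_n\rightsquigarrow\eta$, where every $\eta_x$ is the law of $Z$, and $w\equiv0$. Proposition \ref{prop:red} gives $T_n/b_n\Rightarrow Z$.
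\end{proof}

\section{Conclusion}

The limit behavior of an intermediately trimmed sum is determined by the plot of two truncated moments over a window of width $\sqrt r/n$. This has three consequences:
\begin{itemize}
\item Asymptotic normality is equivalent to straightness of the sorted plot. This holds for every distribution with infinite variance and every intermediate sequence, and the plot supplies the normalizing constants.
\item In the Feller class with a sliding sequence, either the central limit theorem holds or no normalization gives a nondegenerate limit. The sample plot of $T_{n,k}$ against $k$ separates the two cases asymptotically.
\item With slowly varying tails, a vanishing imbalance between the signs can produce any limit law. Approximate symmetry of the tails is therefore no justification for a normal approximation.
\end{itemize}
We have used nonrandom normalizations and independent observations throughout. Studentized sums and dependent data are not covered by these results.

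\end{document}
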